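# A short proof of the characterisation of structural Markov graph laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Byrne and Dawid [*Ann. Statist.* **43** (2015) 1647–1681] that a graph law with full support is structurally Markov exactly when it belongs to the clique exponential family. We give one short argument that covers both undirected decomposable graphs and Markov equivalence classes of directed acyclic graphs. The log density is first matched on the graphs formed by a single complete set, and the error is then seen to vanish by considering a counterexample with fewest edges. No junction trees, orderings of cliques or covered edge reversals are needed. We also show by an example that the theorem does not extend to all structurally meta Markov supports, as had been conjectured.

## 1. Introduction

When the graph of a graphical model is unknown, a Bayesian analysis needs a distribution over graphs, or *graph law*. It is natural to ask that such a law treat the separate parts of a graph independently, just as the hyper Markov laws of Dawid and Lauritzen (1993) treat the separate parts of a distribution.

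Byrne and Dawid (2015), following Byrne (2012), formalise this as the *structural Markov property*. Their main result is that, under full support, the property characterises an exponential family. They prove this for undirected decomposable graphs (their Theorem 3.15) and for equivalence classes of directed acyclic graphs (their Theorem 5.10). Each proof rebuilds a given graph through a sequence of auxiliary graphs, multiplies the resulting odds-ratio identities, and identifies the product with the exponential density. In the undirected case this takes a perfect ordering of the cliques, together with a formula for the natural statistic in terms of cliques and separators. Green and Thomas (2018) treat a weaker property by the same method, with a more restrictive ordering.

Our purpose is to show that the graph need not be rebuilt. The log densities of structurally Markov laws lie in a linear space, which visibly contains the indicators of complete sets. After subtracting a combination of these indicators, it remains only to show that a certain function is zero. For this, one decomposition of one graph is enough.

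Several ingredients come from earlier work. The graphs formed by a single complete set, and four-term identities involving them, appear in the proofs of Byrne and Dawid, and our identity (4.2) is their induction step read backwards. Choosing potentials by Möbius inversion is familiar from Grimmett's (1973) proof of the Hammersley–Clifford theorem. The overall pattern is that by which a valuation on simplicial complexes is determined by its values on simplices [Klain and Rota (1997), Chapter 3]. In the directed case we use the characteristic imset of Hemmecke, Lindner and Studený (2012). For related linear representations of score equivalent criteria, see Studený (2005, Chapter 8) and Cussens, Haws and Studený (2017).

Section 2 fixes notation. Section 3 proves the undirected theorem, and Section 4 carries the proof over to the directed case. Section 5 compares it with the original and examines the assumption of full support. We use the definitions of Byrne and Dawid, but none of their results.

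## 2. Background

Throughout, $V$ is a finite set of vertices. For a graph $G$ on $V$ and $A\subseteq V$, we write $G_A$ for the induced subgraph on $A$. We write $G^A$ for the graph on all of $V$ that keeps only the edges of $G$ inside $A$.

### 2.1. Undirected decomposable graphs

A set of vertices is *complete* if its elements are pairwise adjacent. In particular, the empty set and the singletons are complete. We write $K^S$ for the graph on $V$ in which $S$ is complete and there are no other edges.

A *covering pair* is a pair $(A,B)$ whose union is the vertex set. It is a *decomposition* of $G$ if $A\cap B$ is complete and no edge joins $A\setminus B$ to $B\setminus A$. It is *proper* if neither $A$ nor $B$ is the whole vertex set. A graph is *decomposable* if it is complete, or has a proper decomposition with $G_A$ and $G_B$ decomposable.

The decomposable graphs are those with no induced cycle of length four or more [Lauritzen (1996), Proposition 2.5]. We use this only to see that each $K^S$ is decomposable, and that $G_A$ and $G^A$ are decomposable whenever $G$ is.

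Let $\mathfrak U$ be the set of decomposable graphs on $V$, and $\mathfrak U(A,B)$ the set of those with decomposition $(A,B)$.

### 2.2. Directed acyclic graphs

In a directed acyclic graph (DAG), $\mathrm{pa}(v)$ is the set of parents of $v$. A set is *ancestral* if it contains the parents of all its elements. An *immorality* is a configuration $u\to v\leftarrow w$ with $u$ and $w$ not adjacent.

Two DAGs are Markov equivalent if and only if they have the same adjacencies and the same immoralities [Frydenberg (1990); Verma and Pearl (1990)]. The equivalence class $[G]$ is called a *dagoid*.

### 2.3. Laws

We identify a graph law with its probability mass function $\pi$. The only fact about independence that we need is the following. If $(X,Y)$ has a positive mass function $p$ on a finite product set, then

$$
X\perp\!\!\!\perp Y\quad\Longleftrightarrow\quad \log p(x,y)=\alpha(x)+\beta(y)\ \text{ for some functions }\alpha,\beta. \tag{2.1}
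$$

## 3. Undirected structural Markov property

### 3.1. Additive functions

**Definition 3.1.** The law of a random graph $\tilde G\in\mathfrak U$ is *structurally Markov* if $\tilde G_A$ and $\tilde G_B$ are independent given the event $\{\tilde G\in\mathfrak U(A,B)\}$, for every covering pair for which this event has positive probability.

**Definition 3.2.** A function $f:\mathfrak U\to\mathbb R$ is *additive* if, for every covering pair $(A,B)$, there are functions $\alpha,\beta$ with

$$
f(G)=\alpha(G_A)+\beta(G_B)\qquad\text{for all }G\in\mathfrak U(A,B).
$$

The additive functions form a linear space.

**Lemma 3.1.** *A law $\pi$ with support $\mathfrak U$ is structurally Markov if and only if $\log\pi$ is additive.*

*Proof.* A graph $G\in\mathfrak U(A,B)$ is the union of its parts $G_A$ and $G_B$. Conversely, take any decomposable graphs on $A$ and on $B$, with $A\cap B$ complete in both. Their union has them as its parts, and lies in $\mathfrak U(A,B)$ by the definition of decomposability. So $G\mapsto(G_A,G_B)$ is a bijection from $\mathfrak U(A,B)$ onto a product set, and (2.1) applies. $\square$

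### 3.2. Clique exponential family

For $S\subseteq V$, let $c_S(G)$ be $1$ if $S$ is complete in $G$, and $0$ otherwise. The *clique vector* $t(G)$ is defined as the Möbius inverse of $c(G)$ over supersets, that is, by

$$
c_T(G)=\sum_{S\supseteq T}t_S(G),\qquad T\subseteq V. \tag{3.1}
$$

The *clique exponential family* consists of the laws $\pi(G)\propto\exp\{\omega\cdot t(G)\}$, where $\omega\in\mathbb R^{2^V}$.

Every $\omega$ can be written uniquely as $\omega_S=\sum_{T\subseteq S}\theta_T$, by solving for $\theta_S$ in order of increasing $|S|$. Then (3.1) gives $\omega\cdot t=\theta\cdot c$. Since $c_\varnothing\equiv1$ absorbs the normalising constant,

$$
\pi\text{ belongs to the family}\quad\Longleftrightarrow\quad\log\pi=\theta\cdot c\ \text{ for some }\theta. \tag{3.2}
$$

**Theorem 3.2** [Byrne and Dawid (2015), Theorem 3.15]. *A law with support $\mathfrak U$ is structurally Markov if and only if it belongs to the clique exponential family.*

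*Proof.* By Lemma 3.1 and (3.2), it suffices to show that the additive functions are exactly the functions $\theta\cdot c$.

*Step 1: each $c_S$ is additive.* On $\mathfrak U(A,B)$, it is a function of $G_A$ if $S\subseteq A$, a function of $G_B$ if $S\subseteq B$, and zero otherwise. Hence every $\theta\cdot c$ is additive.

*Step 2: matching on the graphs $K^S$.* Let $f$ be additive, and define $\theta$ by

$$
\sum_{T\subseteq S}\theta_T=f(K^S),\qquad S\subseteq V.
$$

Since $K^{\{v\}}=K^\varnothing$, we have $\theta_{\{v\}}=0$ for every $v$. The complete sets of $K^S$ are the subsets of $S$ and the singletons. Therefore the additive function $g=f-\theta\cdot c$ vanishes at every $K^S$.

*Step 3: $g$ vanishes everywhere.* Suppose not, and choose $G$ with $g(G)\ne0$ and as few edges as possible. Let $W$ be its set of non-isolated vertices. As $G\ne K^W$, the graph $G_W$ is not complete, and so has a proper decomposition. Adding the isolated vertices to one side gives a decomposition $(A,B)$ of $G$ in which neither $A$ nor $B$ contains $W$. Thus $G^A$ and $G^B$ both have fewer edges than $G$.

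Put $H=K^{A\cap B}$. The graphs $G$, $H$, $G^A$, $G^B$ all lie in $\mathfrak U(A,B)$, with respective parts

$$
(G_A,G_B),\qquad(H_A,H_B),\qquad(G_A,H_B),\qquad(H_A,G_B).
$$

Additivity gives

$$
g(G)+g(K^{A\cap B})=g(G^A)+g(G^B). \tag{3.3}
$$

The second term is zero by Step 2, and the right-hand side is zero by minimality. So $g(G)=0$, a contradiction. $\square$

## 4. Dagoid structural Markov property

### 4.1. Ancestral sets and d-complete sets

Let $\mathfrak D(A)$ be the set of dagoids $D$ on $V$ that contain a DAG $G$ in which $A$ is ancestral. For such a $G$, form $G_{V|A}$ by replacing the edges inside $A$ with those of a complete DAG on $A$. The *induced* and *remainder* dagoids are $D_A=[G_A]$ and $D_{V|A}=[G_{V|A}]$. Lemma 4.2 will confirm that they do not depend on the choices made.

**Definition 4.1.** The law of a random dagoid $\tilde D$ is *structurally Markov* if, for every $A\subseteq V$, $\tilde D_A$ and $\tilde D_{V|A}$ are independent given $\{\tilde D\in\mathfrak D(A)\}$. A function on dagoids is *additive* if, on every $\mathfrak D(A)$, it has the form $\alpha(D_A)+\beta(D_{V|A})$.

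Writing $\delta(S)$ for the unit vector with index $S$, the *d-clique vector* of a DAG is

$$
t(G)=\delta(\varnothing)+\sum_{v\in V}\bigl[\delta(\{v\}\cup\mathrm{pa}(v))-\delta(\mathrm{pa}(v))\bigr]. \tag{4.1}
$$

Call $v\in S$ an *apex* of $S$ if $S\setminus\{v\}\subseteq\mathrm{pa}(v)$, and call $S$ *d-complete* if it is empty or has an apex. In this section, $c_S(G)$ is the indicator that $S$ is d-complete in $G$.

**Lemma 4.1** [Hemmecke, Lindner and Studený (2012)]. (i) *The vectors $c(G)$ and $t(G)$ satisfy* (3.1). (ii) *Two DAGs are Markov equivalent if and only if they have the same vector $c$.*

*Proof.* See the Appendix. $\square$

Thus $c$ and $t$ are functions of the dagoid, and (3.2) holds as before. The two parts of a dagoid turn out to be two blocks of coordinates of $c$.

**Lemma 4.2.** *For $D\in\mathfrak D(A)$, the dagoid $D_A$ determines and is determined by $(c_S(D))_{S\subseteq A}$, and $D_{V|A}$ determines and is determined by $(c_S(D))_{S\not\subseteq A}$. The map $D\mapsto(D_A,D_{V|A})$ is a bijection from $\mathfrak D(A)$ onto a product set.*

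*Proof.* Let $A$ be ancestral in $G\in D$. If $S\subseteq A$, then $c_S(G_A)=c_S(G)$ and $c_S(G_{V|A})=1$. If $S\not\subseteq A$, then no vertex of $A$ is an apex of $S$ in either $G$ or $G_{V|A}$, because $A$ is ancestral in both. The other vertices have the same parents in the two graphs, so $c_S(G_{V|A})=c_S(G)$. Lemma 4.1(ii) now gives the first assertion, and shows that the map is injective.

Next let $A$ be ancestral in both $G$ and $H$. Give the vertices in $A$ their parents in $G$, and the others their parents in $H$. No edge enters $A$ from outside, so the result is a DAG in which $A$ is ancestral. Its parts are $[G_A]$ and $[H_{V|A}]$, so the image is a product set. $\square$

### 4.2. d-Clique exponential family

**Theorem 4.3** [Byrne and Dawid (2015), Theorem 5.10]. *A law whose support is the set of all dagoids on $V$ is structurally Markov if and only if $\pi(D)\propto\exp\{\omega\cdot t(D)\}$ for some $\omega\in\mathbb R^{2^V}$.*

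*Proof.* By Lemma 4.2 and (2.1), $\pi$ is structurally Markov if and only if $\log\pi$ is additive. Lemma 4.2 also shows that each $c_S$ is additive, which is Step 1.

Now let $K^S$ stand for any acyclic orientation of the earlier graph $K^S$. Its d-complete sets are the subsets of $S$ and the singletons, whichever orientation is chosen, so Step 2 is unchanged. It remains to show that an additive function $g$ vanishing at every $[K^S]$ is zero. We write $g(G)$ for $g([G])$.

Suppose that $G$ is a DAG with $g(G)\ne0$ and as few edges as possible. As $G\neq K^\varnothing$, some vertex $v$ has parents but no children: take the end of a longest directed path. Put $P=\mathrm{pa}(v)$ and $A=V\setminus\{v\}$, and orient $K^{P\cup\{v\}}$ by adding to $K^P$ the edges from $P$ to $v$. Then $A$ is ancestral in each of the following four DAGs.

| | parent set of $v$ is $P$ | parent set of $v$ is $\varnothing$ |
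|---|:---:|:---:|
| edges inside $A$ as in $G$ | $G$ | $G^A$ |
| edges inside $A$ as in $K^P$ | $K^{P\cup\{v\}}$ | $K^P$ |

The row determines the induced dagoid and the column determines the remainder, so

$$
g(G)+g(K^P)=g(G^A)+g(K^{P\cup\{v\}}). \tag{4.2}
$$

Since $G^A$ has fewer edges than $G$, every term other than $g(G)$ is zero, a contradiction. $\square$

**Remark.** In both theorems, Step 2 supplies the parameter explicitly, as $\omega_S=\log\pi(K^S)$. This agrees with the value found by Byrne and Dawid.

## 5. Discussion

### 5.1. Comparison with the original proofs

The saving comes from never having to evaluate $\omega\cdot t$ at a general graph. In the undirected case this removes the perfect ordering of cliques and the auxiliary sequence of graph products. It also removes the decomposition and clique–separator formulas for $t$ [Byrne and Dawid (2015), Lemma 3.12 and Theorem 3.13]. In their place we apply the definition of decomposability once.

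In the directed case it removes the auxiliary sequence of dagoids and the ancestral decomposition formula for $t$ (their Theorem 5.9). Working with $c$ also makes their separate treatments of insertion (Lemma 5.2) and covered edge reversals (Theorem 5.8) unnecessary. The two theorems then share one proof, with (4.2) taking the place of (3.3).

### 5.2. Restricted support

Byrne and Dawid remark that full support can be relaxed in the undirected case. Our argument gives this too, if the decomposition in Step 3 is chosen with more care. Here a *clique* is a maximal complete set.

**Proposition 5.1.** *Let $\pi$ be structurally Markov with support $\mathfrak F\subseteq\mathfrak U$, and suppose that $K^C\in\mathfrak F$ for every clique $C$ of every member of $\mathfrak F$. Then $\pi\propto\exp\{\omega\cdot t\}$ on $\mathfrak F$, for some $\omega$.*

*Proof.* By independence, the parts of the graphs in $\mathfrak F\cap\mathfrak U(A,B)$ range over a product set, on which $f=\log\pi$ has the form $\alpha+\beta$. Run Steps 2 and 3 on $\mathfrak F$, setting $f(K^S)=0$ in Step 2 when $K^S\notin\mathfrak F$. Step 3 goes through provided that $K^{A\cap B}\in\mathfrak F$, since the product property then puts $G^A$ and $G^B$ in $\mathfrak F$.

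Obtain the proper decomposition of $G_W$ by cutting an edge of a junction tree, so that $A\cap B=C\cap C'$ for two cliques of $G$. Both $K^C$ and $K^{C'}$ lie in $\mathfrak F$ and have the decomposition $(C,\,C'\cup(V\setminus C))$. The first part of $K^{C'}$ and the second part of $K^C$ combine to give $K^{C\cap C'}$, which therefore lies in $\mathfrak F$. $\square$

A family $\mathfrak F$ with the product property just used is called *structurally meta Markov*. Byrne and Dawid (2015, Section 6.1) conjecture that this condition on the support is sufficient by itself. For undirected graphs it is not.

**Example 5.1.** Let $\mathfrak F$ be the set of trees on $\{1,2,3,4\}$, and write a path by listing its vertices. Give weight $2$ to the path $1234$, weight $1/2$ to the path $1324$, and weight $1$ to the other fourteen trees. Let $\pi$ be proportional to these weights.

Consider a decomposition $(A,B)$ of a tree. If it is not proper, one part is complete and hence fixed. If it is proper, $A\cap B$ has one or two elements. With one element, one of the parts is a single edge and is again fixed. With $A=\{a,b,x\}$ and $B=\{a,b,y\}$, each of $x$ and $y$ is joined to exactly one of $a$ and $b$. This gives a $2\times2$ table, with two stars on one diagonal and the two paths with middle edge $ab$ on the other. The weights on each diagonal have product $1$. So $\mathfrak F$ is structurally meta Markov and $\pi$ is structurally Markov.

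On trees, $c_S=0$ whenever $|S|\ge3$, so a clique exponential law is proportional to a product of edge weights. The paths $1234$ and $3142$ together use each of the six possible edges once, as do $1324$ and $2143$. A clique exponential law must therefore satisfy

$$
\pi(1234)\,\pi(3142)=\pi(1324)\,\pi(2143).
$$

For our law the two sides are in the ratio $4:1$.

### 5.3. Open questions

It remains to determine exactly which supports give the conclusion of Theorem 3.2. Example 5.1 concerns undirected graphs only, and we have not settled the corresponding conjecture for dagoids.

## Appendix: Characterising Markov equivalence

*Proof of Lemma 4.1.* (i) The coordinates of (4.1) sum to $1$, which is the case $T=\varnothing$. For nonempty $T$, the term indexed by $v$ contributes

$$
\mathbf 1\{T\subseteq\{v\}\cup\mathrm{pa}(v)\}-\mathbf 1\{T\subseteq\mathrm{pa}(v)\}
$$

to $\sum_{S\supseteq T}t_S(G)$. This is the indicator that $v$ is an apex of $T$. By acyclicity, $T$ has at most one apex.

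(ii) A pair is d-complete exactly when its vertices are adjacent. For non-adjacent $u$ and $w$, the set $\{u,v,w\}$ is d-complete exactly when $u\to v\leftarrow w$. So $c$ determines the adjacencies and immoralities.

Conversely, let $G$ and $H$ be Markov equivalent, and let $S$ have apex $v$ in $G$. Order the vertices so that all edges of $H$ point forwards, and let $w$ be the last element of $S$. Every other $u\in S$ is adjacent to $w$. This is clear if $v\in\{u,w\}$. Otherwise, non-adjacency would make $u\to v\leftarrow w$ an immorality of $G$, and hence of $H$, placing $v$ after $w$. Thus $w$ is an apex of $S$ in $H$. By symmetry, $c(G)=c(H)$. $\square$
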